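\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\Tmax}{T_{\mathrm{max}}}
\newcommand{\Hloc}{H_{\mathrm{loc}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\OR}{\mathcal{O}_{\mathbb R}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\K}{\mathfrak{K}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
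\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title[Spectral transformations for arbitrary measure coefficients]{Spectral transformations for Sturm--Liouville operators with arbitrary measure-valued coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct spectral transformations and Weyl--Titchmarsh--Kodaira matrices for Sturm--Liouville operators, and for symmetric $n\times n$ systems, whose coefficients are arbitrary measures. Nothing is assumed about point masses, supports, definiteness or unique continuation. Once the compactly supported eigenfunctions are split off, the operator part of every self-adjoint realization is diagonalized by at most $n$ solutions which are meromorphic in the spectral parameter. A one-sided version needs at most $n/2$ solutions. The result is optimal: the poles can be unavoidably dense in $\R$, and a self-adjoint operator in a separable space is unitarily equivalent to a Sturm--Liouville operator with measure coefficients if and only if its continuous part has multiplicity at most two.
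\end{abstract}

\maketitle

\section{Introduction}

The equation
\begin{equation}\label{eqSL}
 \frac{d}{d\varrho}\left(-\frac{dy}{d\varsigma}+\int y\,d\chi\right)=zy,
\end{equation}
with a non-negative measure $\varrho$ and real measures $\varsigma$ and $\chi$, contains classical Sturm--Liouville equations, Jacobi matrices, Krein strings and point interactions. Eckhardt and Teschl \cite{et} developed its spectral theory. Their central results are a scalar spectral transformation \cite[Theorem~10.3]{et}, based on the singular Weyl theory of \cite{kod}, \cite{gz}, \cite{kst}, and a $2\times2$ transformation \cite[Theorem~11.2]{et}. Both concern separated boundary conditions and rest on four restrictions \cite[Hypothesis~3.7]{et}: $\varsigma$ has full support, $\varsigma$ shares no point mass with $\varrho$ or $\chi$, the Dirichlet problem on every gap of the support of $\varrho$ has only the trivial solution, and this support has more than one point. (The last case is treated separately in \cite[Appendix~C]{et}.) The scalar transformation also requires that one endpoint produces no essential spectrum.

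Later work has considered \eqref{eqSL} as a special case of the $n\times n$ system
\begin{equation}\label{eqSys}
 Ju'+qu=wf
\end{equation}
with measures $q$ and $w$, in the spirit of Atkinson \cite{at}. Ghatasheh and Weikard \cite{gw} observed that common point masses are compatible with the Lagrange identity if solutions are taken to be balanced, and we adopt their convention. Initial value problems may then fail to be uniquely solvable. A spectral transformation is obtained in \cite{gw}, without a definiteness condition, by restricting the set of spectral parameters for which this happens. With no restriction at all, it is known that the maximal relation is the adjoint of the minimal one (Campbell, Nguyen and Weikard \cite{cnw}), and that the deficiency indices are at most $n$, self-adjoint realizations are given by boundary conditions, and Green's functions exist (Redolfi and Weikard \cite{rw1}). Weyl's alternative is studied in \cite{bw}. The work closest to ours is that of Redolfi and Weikard \cite{rw2}, who construct a Weyl matrix and a Fourier transform in the absence of unique continuation, but still under additional conditions on $J$, $q$ and $w$.

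Here we remove all such conditions. Our main result, Theorem~\ref{thmMain} together with Theorem~\ref{thmFund}, applies to every system \eqref{eqSys} and every self-adjoint realization, with separated or coupled boundary conditions. The operator part is an orthogonal sum of two pieces. The first has an orthonormal basis of compactly supported eigenfunctions. The second is diagonalized by at most $n$ solutions, which do not depend on the boundary conditions and are given by meromorphic functions outside a countable set of spectral parameters. The spectral measure is obtained from a Weyl matrix by Stieltjes inversion, apart from countably many point masses, which are given by norming constants. For separated boundary conditions and away from the essential spectrum produced by the left endpoint, $n/2$ solutions suffice once the eigenfunctions vanishing near the right endpoint are split off. For \eqref{eqSL} this extends both transformations of \cite{et} to arbitrary triples of measures (Corollary~\ref{corSL}).

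One might have hoped for the classical statement, with entire solutions and no exceptional eigenfunctions. We show that it is false, already for \eqref{eqSL}. There is an example with absolutely continuous spectrum $\R$ in which no non-zero family of solutions is even continuous on an interval of spectral parameters (Corollary~\ref{corDense}). Moreover, every self-adjoint operator in a separable space whose continuous part has multiplicity at most two arises from \eqref{eqSL}, whatever its eigenvalues and their multiplicities are (Theorem~\ref{thmConv}). So the main result accounts for every restriction on the unitary invariants of these operators.

The difficulty is that solutions cannot be labelled by their initial values. We replace initial values by the deficiency spaces of the problems on subintervals. These form holomorphic vector bundles of bounded rank, and the generic ranks of the restriction maps between them stabilize. The expansion then follows from a local form of Krein's method of directing functionals; see \cite{lt} for this method in the context of relations and \cite{ber} for generalized eigenfunctions in general.

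\section{Notation}

We fix an interval $(a,b)$. A function of locally bounded variation is \emph{balanced} if $u(x)=\frac12(u(x+)+u(x-))$ for all $x$. For a non-negative $n\times n$ matrix measure $w$ on $(a,b)$, let $H=L^2((a,b);w)$ be the Hilbert space with inner product
\[
 \spr{f}{g}=\int g^*\,dw\,f .
\]
We regard tuples of functions as matrices with these functions as columns and use the same formula for them, so that $\spr{F}{G}$ is a matrix. A matrix measure $\Omega$ on the spectral axis is always of the form $d\Omega=\Theta\,d\sigma$, with a finite positive measure $\sigma$ and a Borel matrix function $\Theta\geq0$ which need not be integrable.

For linear relations we use the terminology of \cite[Appendix~B]{et}. If $T$ is a closed relation, we say that $T-z$ is \emph{Fredholm} if $(u,f)\mapsto f-zu$ is a Fredholm operator on $T$. For a self-adjoint relation $S$ we write $R_z=(S-z)^{-1}$ and denote by $E$ the spectral measure of its operator part, extended by zero on the multi-valued part.

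\section{Differential equations with measure-valued coefficients}

The following is our only assumption on the coefficients.

\begin{hypothesis}
$J$ is a constant, invertible, skew-Hermitian $n\times n$ matrix. The coefficients $q$ and $w$ are locally finite $n\times n$ matrix measures on $(a,b)$, with $q$ Hermitian and $w$ non-negative.
\end{hypothesis}

For balanced $u$ we define the vector measure
\[
 \tau_zu=J\,du+(q-zw)u,\qquad \tau=\tau_0 .
\]
Its mass at a point $x$ is $B_+(x,z)u(x+)-B_-(x,z)u(x-)$, where
\[
 B_\pm(x,z)=J\pm\tfrac12(q-zw)(\{x\}).
\]
We call $x$ \emph{critical} for $z$ if one of these two matrices is singular. Since $B_\pm(x,z)^*=-B_\mp(x,\bar z)$, the critical points for $z$ and $\bar z$ coincide. An interval $I=(c,d)$ is \emph{regular} if $a<c<d<b$ and neither $q$ nor $w$ has mass at $c$ or $d$. It contains only finitely many critical points for a given $z$.

We use two facts from \cite[Section~2.1]{gw}. First, on a relatively compact open subinterval without critical points, the equation $\tau_zu=\nu$ with a finite measure $\nu$ has a unique balanced solution with a prescribed value at one point, or a prescribed limit at one endpoint. This solution has bounded variation. Second, integration by parts for balanced functions gives the Lagrange identity: if $\tau_zu=\mu$ and $\tau_{\bar z}v=\nu$ on $(c,d)$, then
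\begin{equation}\label{eqLag}
 (v^*Ju)(d-)-(v^*Ju)(c+)=\int_{(c,d)}v^*\,d\mu-\int_{(c,d)}d\nu^*\,u .
\end{equation}

The next lemma replaces the existence theorem when critical points are present. For $\nu=wf$ and $\alpha=\beta=0$ see \cite[Section~3]{rw1}.

\begin{lemma}\label{lemAlt}
Let $I=(c,d)$ be regular and $z\in\C$. The solutions of $\tau_zu=0$ on $I$ form a finite-dimensional space. Given $\alpha,\beta\in\C^n$ and a finite vector measure $\nu$ on $I$, there is a solution of $\tau_zu=\nu$ with $u(c+)=\alpha$ and $u(d-)=\beta$ if and only if
\begin{equation}\label{eqAlt}
 \int_Iv^*\,d\nu=v(d-)^*J\beta-v(c+)^*J\alpha
\end{equation}
for all solutions of $\tau_{\bar z}v=0$ on $I$.
\end{lemma}

\begin{proof}
Let $t_1<\dots<t_N$ be the critical points in $I$, and put $t_0=c$, $t_{N+1}=d$. The balanced functions which solve $\tau_zu=0$ on each $(t_j,t_{j+1})$ form a space $X$ of dimension $n(N+1)$. This proves the first claim. Necessity of \eqref{eqAlt} follows from \eqref{eqLag}.

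For sufficiency, subtract a balanced function which solves $\tau_zu=\nu$ on each $(t_j,t_{j+1})$. By \eqref{eqLag} this preserves \eqref{eqAlt}, so we may assume $\nu=\sum_j\nu_j\delta_{t_j}$. We must show that $(\alpha,\nu_1,\dots,\nu_N,\beta)$ is annihilated by every linear functional which vanishes on the range of
\[
 X\ni u\mapsto\bigl(u(c+),(\tau_zu)(\{t_1\}),\dots,(\tau_zu)(\{t_N\}),u(d-)\bigr).
\]
Such a functional is given by vectors $\xi_0,\dots,\xi_{N+1}$ with
\[
 \xi_0^*Ju(c+)+\sum_{j=1}^N\xi_j^*(\tau_zu)(\{t_j\})-\xi_{N+1}^*Ju(d-)=0,\quad u\in X .
\]
Put $v_0^+=\xi_0$, $v_{N+1}^-=\xi_{N+1}$, and define $v_j^\pm$ by $(v_j^\pm)^*J=\xi_j^*B_\pm(t_j,z)$ for $1\le j\le N$. Then $(v_j^+)^*Ju(t_j+)=(v_{j+1}^-)^*Ju(t_{j+1}-)$ for all solutions $u$ on $(t_j,t_{j+1})$. By \eqref{eqLag}, the solution of $\tau_{\bar z}v=0$ on this interval with $v(t_j+)=v_j^+$ therefore has $v(t_{j+1}-)=v_{j+1}^-$. The definition of $v_j^\pm$ gives
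\[
 \tfrac12(v_j^++v_j^-)=\xi_j,\qquad J(v_j^+-v_j^-)+(q-\bar zw)(\{t_j\})\xi_j=0 .
\]
So the pieces form a solution of $\tau_{\bar z}v=0$ on $I$ with $v(t_j)=\xi_j$. For this $v$, equation \eqref{eqAlt} says that the functional annihilates our data.
\end{proof}

A \emph{null solution} is a solution of $\tau u=0$ with $wu=0$, that is, of norm zero. It solves $\tau_zu=0$ for all $z$. Applying Lemma~\ref{lemML} to the null solutions on regular intervals exhausting $(a,b)$, we obtain the following.

\begin{lemma}\label{lemNull}
For every regular interval $I$ there is a regular interval $I'\supset\overline I$ such that each null solution on $I'$ agrees on $\overline I$ with a null solution on $(a,b)$.
\end{lemma}

An \emph{evaluation} is a map $\ell(u)=\sum_jL_ju(x_j)\in\C^p$, with finitely many points $x_j$ and constant $p\times n$ matrices $L_j$, which vanishes on all null solutions on $(a,b)$. We associate with it the matrix measure $D=\sum_jL_j^*\delta_{x_j}$, so that $\ell(u)=\int dD^*u$.

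\begin{lemma}\label{lemEval}
For every evaluation $\ell$ there are compactly supported $p$-tuples $Y$ and $F$ in $H$, with $Y$ balanced, such that $\tau Y=D+wF$. Every solution of $\tau_zu=0$ satisfies
\begin{equation}\label{eqEval}
 \ell(u)=z\spr{u}{Y}-\spr{u}{F}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemNull}, $\ell$ vanishes on the null solutions on some regular interval $I'$ containing all $x_j$. Hence there is a tuple $F$ in $L^2(I';w)$ with $\ell(v)=-\spr{v}{F}$ for all solutions of $\tau v=0$ on $I'$. Lemma~\ref{lemAlt} gives a solution of $\tau Y=D+wF$ vanishing at both ends of $I'$, which we extend by zero. Now \eqref{eqEval} follows from \eqref{eqLag}.
\end{proof}

\section{Self-adjoint relations}

The results of this section are essentially those of \cite{cnw} and \cite{rw1}. We prove them in the form needed later.

The maximal relation $\Tmax\subseteq H\times H$ consists of the classes of all square integrable pairs $(u,f)$ with $\tau u=wf$. Such a pair is called a \emph{representative}; its first component is determined by the class up to a null solution. The relation $T_0$ is obtained by requiring that $u$ has compact support. For a regular interval $I$, the relation $T_I$ in $L^2(I;w)$ is obtained by requiring that $u$ vanishes at both ends of $I$. Extending by zero, we have $T_0=\bigcup_IT_I$.

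\begin{lemma}\label{lemAdj}
The relation $T_I$ is closed and symmetric, $T_I-z$ is Fredholm for all $z\in\C$, and $T_I^*$ is the maximal relation on $I$. Moreover, $T_0^*=\Tmax$.
\end{lemma}

\begin{proof}
By \eqref{eqLag}, both adjoints contain the respective maximal relations. By Lemma~\ref{lemAlt}, $\ker(T_I-z)$ is finite-dimensional and $\ran(T_I-z)$ is the orthogonal complement of the solutions of $\tau_{\bar z}v=0$. In particular $\ran(T_I-\I)$ is closed, so the symmetric relation $T_I$ is closed. Its deficiency spaces consist of solutions, and von Neumann's formula identifies $T_I^*$.

An element of $T_0^*$ restricts to an element of $T_I^*$ for each regular $I$. Its representatives on $I$ form a non-empty finite-dimensional affine space, and Lemma~\ref{lemML} provides a representative on $(a,b)$.
\end{proof}

Consider the germs at $a$ of pairs $(u,f)$ which satisfy $\tau u=wf$ and are square integrable near $a$. By \eqref{eqLag}, the form $[u,v]_a=\lim_{x\downarrow a}(v^*Ju)(x+)$ is defined on these germs. Its Gram matrices are limits of matrices of rank at most $n$. Hence the quotient $\cB_a$ of the space of germs by the kernel of the form has dimension at most $n$. Define $\cB_b$ in the same way, and equip $\cB=\cB_a\oplus\cB_b$ with the non-degenerate form $[\cdot,\cdot]_b-[\cdot,\cdot]_a$. For a subspace $\cM\subseteq\cB$, let $\cM^\perp$ be its annihilator, and let $T(\cM)$ consist of the elements of $\Tmax$ having a representative whose boundary value lies in $\cM$.

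\begin{proposition}\label{propBC}
We have $T(\cM)^*=T(\cM^\perp)$. The self-adjoint restrictions of $\Tmax$ are exactly the relations $T(\cM)$ with $\cM=\cM^\perp$.
\end{proposition}

\begin{proof}
Let $\cZ\subseteq\cB$ be the space of boundary values of null solutions. We claim that the boundary values of all representatives form the space $\cZ^\perp$. They lie in $\cZ^\perp$ by \eqref{eqLag}. Conversely, let an element of $\cZ^\perp$ be given by functions $u_a$ and $u_b$, defined to the left and to the right of a regular interval $I$. Take $I'=(c,d)$ from Lemma~\ref{lemNull}. For a null solution $v$, the expressions $v^*Ju_a$ and $v^*Ju_b$ are constant, away from point masses, where they are defined. Therefore
\[
 v\mapsto v(d-)^*Ju_b(d)-v(c+)^*Ju_a(c)
\]
vanishes on the null solutions on $I'$. On the solutions of $\tau v=0$ on $I'$ it is thus of the form $\spr{f}{v}$ with $f\in L^2(I';w)$. By Lemma~\ref{lemAlt}, a solution of $\tau u=wf$ joins $u_a(c)$ to $u_b(d)$. This proves the claim.

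Since $T(\cM)^*\subseteq T_0^*=\Tmax$, the claim and \eqref{eqLag} give
\[
 T(\cM)^*=T\bigl((\cM\cap\cZ^\perp)^\perp\bigr)=T(\cM^\perp+\cZ)=T(\cM^\perp).
\]
Finally, let $S\subseteq\Tmax$ be self-adjoint and let $\cM$ consist of the boundary values of all representatives of its elements. Then $\cZ\subseteq\cM\subseteq\cM^\perp\subseteq\cZ^\perp$. By the claim, each element of $\cM^\perp$ is a boundary value of an element of $S^*=S$. So $\cM=\cM^\perp$, and $S\subseteq T(\cM)$ forces equality.
\end{proof}

The boundary conditions are \emph{separated} if $\cM$ can be chosen as $\cM_a\oplus\cM_b$ with $\cM_a\subseteq\cB_a$ and $\cM_b\subseteq\cB_b$. Proposition~\ref{propBC} also applies on $(a,d)$ when $d$ carries no mass. In that case $\cB_d=\C^n$ via $u\mapsto u(d-)$.

Let $\Sigma_a$ be the set of $z$ for which $T_{(a,d)}-z$ is not Fredholm, where $T_{(a,d)}$ is the closure of the relation $T_0$ on $(a,d)$. Since the deficiency indices are finite, $\Sigma_a$ is a closed subset of $\R$, and it is the essential spectrum of every self-adjoint realization on $(a,d)$. It does not depend on $d$, because $T_{(a,d')}$ is a finite-dimensional extension of $T_{(a,d)}\oplus T_{(d,d')}$ for $d<d'$.

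\section{Fundamental systems}\label{secFund}

From now on $S$ is a self-adjoint restriction of $\Tmax$. We treat two settings at once.

\begin{itemize}
\item[(A)] The boundary conditions are arbitrary. We take regular intervals $I_k$ increasing to $(a,b)$ and put $T_k=T_{I_k}$, $\cO=\C$ and $\kappa=n$.
\item[(B)] The boundary conditions are separated and $\Sigma_a\ne\R$. We take $I_k=(a,d_k)$, where the points $d_k\uparrow b$ carry no mass, and let $T_k$ be the relation $T(\cM_a\oplus\{0\})$ on $I_k$. We put $\cO=\C\setminus\Sigma_a$ and $\kappa=\lfloor n/2\rfloor$.
\end{itemize}

In both settings $\cO$ is open and connected. The relation $T_k$ is closed and symmetric in $H_k=L^2(I_k;w)$, we have $T_k\subseteq T_{k+1}\subseteq S$, and $T_k-z$ is Fredholm for $z\in\cO$. Let $P_k$ denote restriction to $I_k$. Put $H_c=\bigcup_kH_k$, and let $\Hloc$ consist of the classes of functions with $P_ku\in H_k$ for all $k$.

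In setting (A) every solution of $\tau_zu=0$ on $(a,b)$ is called \emph{admissible}. In setting (B) we require that it is square integrable near $a$, with boundary value in $\cM_a$. An admissible solution is \emph{confined} if it vanishes outside some $I_k$. The confined solutions, which can span an infinite-dimensional space, represent the elements of $\bigcup_k\ker(T_k-z)$. We define $\cN(z)\subseteq\Hloc$ to be the space of classes of admissible solutions of $\tau_zu=0$ which are orthogonal to all confined ones. Put
\begin{equation}\label{eqNk}
 N_k(z)=H_k\ominus\bigl(\ran(T_k-\bar z)\oplus\ker(T_k-\bar z)\bigr),\quad z\in\cO .
\end{equation}
Then $P_kN_l(z)\subseteq N_k(z)$ for $l\geq k$.

\begin{lemma}\label{lemNk}
The space $N_k(z)$ has constant dimension at most $\kappa$, and it has a basis $V_k(z)$ which is holomorphic on $\cO$. Moreover,
\begin{equation}\label{eqLimit}
 \cN(z)=\{u\in\Hloc \,|\, P_ku\in N_k(z)\text{ for all }k\}.
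\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemBundle} there is a holomorphic basis, and $\dim N_k(z)$ equals both deficiency indices of $T_k$. Choose a space of solutions which maps bijectively onto $\ker(T_k^*\mp\I)$. In setting (A), with $I_k=(c,d)$, its elements satisfy
\[
 -\I(u^*Ju)(d-)+\I(u^*Ju)(c+)=\pm2\|u\|^2 .
\]
The form on the left has signature $(n,n)$, so the dimension is at most $n$. In setting (B) we have $T_k^*=T(\cM_a\oplus\C^n)$. We can thus choose the solutions with boundary value in $\cM_a$, and then $-\I(u^*Ju)(d_k-)=\pm2\|u\|^2$. So the dimension is bounded both by the number of positive and by the number of negative eigenvalues of $-\I J$.

The inclusion $\subseteq$ in \eqref{eqLimit} follows from \eqref{eqLag}. Conversely, an element of the right-hand side is represented by a solution on each $I_k$, with boundary value in $\cM_a$ in setting (B). In setting (A), Lemma~\ref{lemML} gives a representative on $(a,b)$. In setting (B), we apply that lemma to the restrictions of the representatives to $[d_1,d_k]$, and join the result to a representative on $I_1$ with the same value at $d_1$.
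\end{proof}

The following theorem provides the substitute for a fundamental system.

\begin{theorem}\label{thmFund}
Let $m=\sup_{z\in\cO}\dim\cN(z)$.
\begin{enumerate}
\item We have $m\le\kappa$, and $\dim\cN(z)=m$ outside a countable set.
\item There is an evaluation $\ell$ with values in $\C^m$, involving at most two points, which maps $\cN(z)$ onto $\C^m$ for some $z\in\cO$.
\item For every evaluation with this mapping property, the set
\[
 \Lambda=\{z\in\cO \,|\, \ell(\cN(z))\neq\C^m\}
\]
is countable. For $z\in\cO\setminus\Lambda$, the space $\cN(z)$ has a unique basis $U_z$ with $\ell(U_z)=1_m$. For every $k$, the function $z\mapsto P_kU_z$ is the restriction of a meromorphic function on $\cO$ whose poles lie in $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $l\ge k$ let $r_{kl}(z)$ be the rank of $P_kV_l(z)$ and $r_{kl}$ its maximum over $\cO$. The maximum is attained outside a discrete subset of $\cO$. Let $\Lambda_0$ be the union of these subsets, which is countable. By \eqref{eqLimit} and Lemma~\ref{lemML},
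\[
 \dim P_k\cN(z)=\min_{l\geq k}r_{kl}(z),\qquad \dim\cN(z)=\sup_k\,\min_{l\geq k}r_{kl}(z)\le\kappa .
\]
Both quantities take their maximal values at every $z\notin\Lambda_0$.

(2) Fix a non-real $z\notin\Lambda_0$ and a regular interval $(c,d)$ such that restriction to $(c,d)$ is injective on $\cN(z)$. Let $Z\subseteq\C^{2n}$ consist of the values $(v(c),v(d))$ of all null solutions. The map $u\mapsto(u(c),u(d))$ from $\cN(z)$ to $\C^{2n}/Z$ is injective. Indeed, if the image of $u$ is zero, we may subtract a null solution to get $u(c)=u(d)=0$, and then $u$ has norm zero on $(c,d)$ by \eqref{eqLag}. Composing with a suitable linear map to $\C^m$ gives $\ell$.

(3) Existence and uniqueness of $U_z$ follow from $\dim\cN(z)\le m$. It suffices to consider $k$ so large that the tuples $Y$, $F$ of Lemma~\ref{lemEval} lie in $H_k$. Then \eqref{eqEval} defines a map $\ell_z\colon H_k\to\C^m$ with $\ell=\ell_zP_k$ on $\cN(z)$. Since $\ell$ is onto for some $z$, we have $\min_lr_{kl}=m$. Choose $l$ with $r_{kl}=m$.

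Fix $z_0\notin\Lambda$. Since $P_l\cN(z_0)\subseteq N_l(z_0)$, there is a constant matrix $C$ with $m$ columns such that the holomorphic matrix $A(z)=\ell_z(P_kV_l(z)C)$ is invertible at $z_0$. The function
\[
 \widetilde U(z)=P_kV_l(z)CA(z)^{-1}
\]
is meromorphic on $\cO$ and holomorphic at $z_0$. Suppose $\det A(z)\neq0$. Then $\ell_z$ is bijective on $P_kN_l(z)$, a space of dimension at most $m$ which contains $P_k\cN(z)$. If moreover $z\notin\Lambda$, it follows that $P_kU_z=\widetilde U(z)$. If instead $z\notin\Lambda_0$, then $P_k\cN(z)=P_kN_l(z)$, so that $z\notin\Lambda$. Hence $\Lambda$ is countable. Finally, the functions $\widetilde U$ obtained from different points $z_0$ agree outside a countable set, so they coincide. Thus $\widetilde U$ is holomorphic at every $z_0\notin\Lambda$, with value $P_kU_{z_0}$.
\end{proof}

By \eqref{eqEval}, every evaluation of $U_z$ is meromorphic. If there are no null solutions, this applies to $U_z(x)$ for each $x$. The poles are discrete for fixed $k$, but their union over $k$ need not be. They can be avoided when the critical points do not escape to the endpoints.

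\begin{proposition}\label{propHol}
Let $\cO'\subseteq\cO$ be open and connected. Suppose that for every closed disc in $\cO'$, some $I_k$ contains all points which are critical for some $z$ in the disc. Then $\cN(z)$ has a basis $U_z$, $z\in\cO'$, such that all $P_kU_z$ are holomorphic on $\cO'$.
\end{proposition}

\begin{proof}
Fix a disc and let $k$ be large. For $z$ in the disc, every solution on $I_k$ extends uniquely to $(a,b)$, and every confined solution vanishes outside $I_k$. So $P_k\colon N_l(z)\to N_k(z)$ is onto for $l\ge k$. The dimensions are bounded, hence these maps are bijective once $k$ is large enough, and their inverses are holomorphic. By \eqref{eqLimit}, the spaces $\cN(z)$ form a holomorphic vector bundle over $\cO'$. It is trivial by the theorem quoted in Appendix~\ref{app}.
\end{proof}

\section{Weyl--Titchmarsh--Kodaira matrices}

Let $\ell$ be any evaluation, with $D$, $Y$ and $F$ as in Lemma~\ref{lemEval}. We define a Weyl matrix by placing point sources at the points of evaluation. When $\ell(u)=u(x_0)$, it is the balanced value of the Green's matrix at $(x_0,x_0)$, as in the classical theory.

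\begin{theorem}\label{thmWeyl}
For non-real $z$ there is a balanced solution of $\tau_z\Psi_z=D$ each of whose columns agrees, outside a compact subset of $(a,b)$, with a representative of an element of $S$. It is unique up to null solutions, and in $H$ we have
\begin{equation}\label{eqPsi}
 \Psi_z=Y+R_z(zY-F).
\end{equation}
The matrix $M(z)=\ell(\Psi_z)$ is a Herglotz--Nevanlinna function. Its measure
\begin{equation}\label{eqStieltjes}
 \Omega_\ell((\lambda_1,\lambda_2])=\lim_{\delta\downarrow0}\lim_{\varepsilon\downarrow0}\frac1\pi\int_{\lambda_1+\delta}^{\lambda_2+\delta}\im M(\lambda+\I\varepsilon)\,d\lambda
\end{equation}
satisfies
\begin{equation}\label{eqOmegal}
 d\Omega_\ell(\lambda)=(1+\lambda^2)\,d\spr{E(\lambda)\Psi_\I}{\Psi_\I}.
\end{equation}
\end{theorem}

\begin{proof}
Define $\Psi_z$ by \eqref{eqPsi}, using representatives of the second term. Then
\[
 \tau_z\Psi_z=D+wF-zwY+w(zY-F)=D .
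\]
A column $u$ of the difference of two such functions solves $\tau_zu=0$ and has the boundary value of an element of $S$. By \eqref{eqLag}, $(u,zu)\in S^*=S$. As $z$ is not real, $u$ is a null solution.

Apply \eqref{eqLag} to $\tau\Psi_z=D+zw\Psi_z$ and $\tau\Psi_\zeta=D+\zeta w\Psi_\zeta$. The boundary terms cancel in the limit because $S$ is symmetric, and we get
\[
 M(z)-M(\zeta)^*=(z-\bar\zeta)\spr{\Psi_z}{\Psi_\zeta}.
\]
By \eqref{eqPsi} and the resolvent identity, $\Psi_z=\Psi_\I+(z-\I)R_z\Psi_\I$. Taking $\zeta=\I$ therefore gives
\[
 M(z)=\re M(\I)+z\spr{(1-E(\R))\Psi_\I}{\Psi_\I}+\int_\R\frac{1+\lambda z}{\lambda-z}\,d\spr{E(\lambda)\Psi_\I}{\Psi_\I}.
\]
This is the Herglotz representation with the measure \eqref{eqOmegal}.
\end{proof}

\section{Spectral transformation}

We remain in setting (A) or (B) and write $\OR=\cO\cap\R$. Let $\K\subseteq H$ be the closed span of all confined solutions with spectral parameter in $\OR$. By orthonormalization in each eigenspace, $\K$ has an orthonormal basis of confined eigenfunctions $h_j$ of $S$, with eigenvalues $\lambda_j$. The space
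\[
 \D=\ran E(\OR)\ominus\K
\]
reduces the operator part of $S$. In setting (A), the spaces $\K$ and $\cN(z)$ do not depend on $S$, and $H$ is the orthogonal sum of $\K$, $\D$ and the multi-valued part of $S$.

By the spectral theorem there are a finite measure $\sigma$ on $\OR$ and a surjective partial isometry
\[
 W\colon H\to\int^\oplus\mathfrak h_\lambda\,d\sigma(\lambda)
\]
with initial space $\D$, which turns the part of $S$ in $\D$ into multiplication by $\lambda$. In particular,
\begin{equation}\label{eqW}
 (Wf)(\lambda)=\lambda\,(Wu)(\lambda)\quad\text{almost everywhere, if }(u,f)\in S .
\end{equation}

\begin{lemma}\label{lemFiber}
For $\sigma$-almost every $\lambda$ there is a linear map $W(\lambda)\colon H_c\to\mathfrak h_\lambda$ which vanishes on all $f\in H_c$ orthogonal to $\cN(\lambda)$, such that for each $f\in H_c$ we have $(Wf)(\lambda)=W(\lambda)f$ almost everywhere.
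\end{lemma}

\begin{proof}
Fix $k$ and $\lambda_0\in\OR$. We have
\[
 H_k=\ran(T_k-\lambda_0)\oplus\ker(T_k-\lambda_0)\oplus N_k(\lambda_0).
\]
Let $\Pi_1$, $\Pi_2$, $\Pi_3$ be the corresponding projections. Since $T_k-\lambda_0$ is Fredholm, there is a bounded operator $\Gamma$ on $H_k$ with $(\Gamma f,\Pi_1f)\in T_k-\lambda_0$ for all $f$. As $W$ vanishes on $\K$, we have $W\Pi_2=0$, and \eqref{eqW} gives $Wf=W\Pi_3f+(\lambda-\lambda_0)W\Gamma f$. By iteration,
\[
 Wf=\sum_{i=0}^{N-1}(\lambda-\lambda_0)^i\,W\Pi_3\Gamma^if+(\lambda-\lambda_0)^N\,W\Gamma^Nf,\quad f\in H_k .
\]
Choose $r>0$ with $r\|\Gamma\|<1$. On the set $|\lambda-\lambda_0|<r$ the last term tends to zero in norm. If $(v_j)$ is an orthonormal basis of the finite-dimensional space $N_k(\lambda_0)$, we obtain almost everywhere on this set
\[
 (Wf)(\lambda)=\sum_j\spr{(1-(\lambda-\lambda_0)\Gamma)^{-1}f}{v_j}\,(Wv_j)(\lambda).
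\]
For fixed $\lambda$, the right-hand side is a bounded operator applied to $f$. Covering $\OR$ by countably many such sets, we get bounded operators $W_k(\lambda)\colon H_k\to\mathfrak h_\lambda$ with $(Wf)(\lambda)=W_k(\lambda)f$ almost everywhere, for each $f\in H_k$.

The spaces $H_k$, $T_k$ and $\K\cap H_k$ are separable. Hence, outside a single null set and for all $k$, the operator $W_{k+1}(\lambda)$ extends $W_k(\lambda)$, and $W_k(\lambda)$ vanishes on $\K\cap H_k$ and, by \eqref{eqW}, on $\ran(T_k-\lambda)$. For such $\lambda$ let $W(\lambda)$ be the common extension. Given $\xi\in\mathfrak h_\lambda$, the vectors $W_k(\lambda)^*\xi$ lie in $N_k(\lambda)$ and are restrictions of one another. By \eqref{eqLimit} they define some $u\in\cN(\lambda)$, and $\spr{W(\lambda)f}{\xi}=\spr{f}{u}$ for all $f\in H_c$. This proves the lemma.
\end{proof}

A \emph{frame} is a family of $p$-tuples $U_\lambda$, $\lambda\in\OR$, such that $U_\lambda$ spans $\cN(\lambda)$ and
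\begin{equation}\label{eqTrans}
 \hat f(\lambda)=\spr{f}{U_\lambda}=\int_a^bU_\lambda(x)^*\,dw(x)\,f(x)
\end{equation}
is a Borel function for each $f\in H_c$. Theorem~\ref{thmFund} always provides a frame with $p=m\le\kappa$: at the countably many points of $\Lambda\cap\R$ we take any $m$-tuple spanning $\cN(\lambda)$. We call it the frame \emph{normalized by} $\ell$. We can now state the main result.

\begin{theorem}\label{thmMain}
For every frame there is a $p\times p$ matrix measure $\Omega$ on $\OR$ with the following properties.
\begin{enumerate}
\item The map \eqref{eqTrans} extends to a partial isometry $\cF$ from $H$ onto $L^2(\OR;\Omega)$ with initial space $\D$. It maps the part of $S$ in $\D$ onto multiplication by $\lambda$.
\item There are increasing Borel sets $\Delta_j$, exhausting $\OR$ up to a null set, such that
\[
 \cF^*g=\lim_{j\to\infty}\int_{\Delta_j}U_\lambda\,d\Omega(\lambda)\,g(\lambda),\quad g\in L^2(\OR;\Omega),
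\]
where the integrals converge in each $H_k$ and the limit is taken in $H$.
\item For every evaluation $\ell$ we have on $\OR$
\begin{equation}\label{eqTK}
 d\Omega_\ell(\lambda)=\ell(U_\lambda)\,d\Omega(\lambda)\,\ell(U_\lambda)^*+\sum_j\ell(h_j)\ell(h_j)^*\,d\delta_{\lambda_j}(\lambda).
\end{equation}
In particular, for the frame normalized by $\ell$, the measure $\Omega$ is given by \eqref{eqStieltjes} outside the countable set $\Lambda\cup\{\lambda_j\}$.
\item Let $\lambda\in\OR$, and let $C$ be a matrix, with columns orthogonal to $\ker U_\lambda$, such that $U_\lambda C$ is an orthonormal basis of $\ker(S-\lambda)\cap\D$. Then $\Omega(\{\lambda\})=CC^*$.
\end{enumerate}
If each $U_\lambda$ is a basis of $\cN(\lambda)$, then $\Omega$ is determined by {\rm(1)}.
\end{theorem}

\begin{proof}
(1) The vectors $\hat f(\lambda)$, $f\in H_c$, fill the subspace $(\ker U_\lambda)^\perp$ of $\C^p$. By Lemma~\ref{lemFiber}, for almost every $\lambda$ there is a unique linear map $\Phi(\lambda)\colon\C^p\to\mathfrak h_\lambda$ which vanishes on $\ker U_\lambda$ and satisfies
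\[
 W(\lambda)f=\Phi(\lambda)\hat f(\lambda),\quad f\in H_c .
\]
To see that $\Phi$ is measurable, take a sequence $(f_i)$ in $H_c$ containing a dense subset of each $H_k$. Divide $\OR$ into countably many Borel sets, on each of which a fixed finite subfamily of the $\hat f_i(\lambda)$ is a basis of $(\ker U_\lambda)^\perp$. If $A(\lambda)$ is the matrix formed by this basis and $G(\lambda)$ the tuple of the corresponding $(Wf_i)(\lambda)$, then $\Phi=G(A^*A)^{-1}A^*$ almost everywhere on that set.

Put $d\Omega=\Phi^*\Phi\,d\sigma$. Multiplication by $\Phi$ is an isometry from $L^2(\OR;\Omega)$ into the direct integral, and it commutes with multiplication by Borel functions. Its range contains the dense set $WH_c$, so it is unitary. Then $\cF=\Phi^{-1}W$ has the required properties.

(2) Apply Lemma~\ref{lemSets} to the functions $\|\Phi(\lambda)\|$ and $\|P_kU_\lambda\|$, $k\geq1$. On the resulting sets the integral converges absolutely in each $H_k$. Its inner product with $f\in H_c$ is $\int_{\Delta_j}\hat f^*\,d\Omega\,g$, so it equals $\cF^*(1_{\Delta_j}g)$. Now let $j\to\infty$.

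(3) By \eqref{eqPsi}, part (1) and \eqref{eqEval},
\[
 \cF\Psi_\I=\hat Y+\frac{\I\hat Y-\hat F}{\lambda-\I}=\frac{\lambda\hat Y-\hat F}{\lambda-\I}=\frac{\ell(U_\lambda)^*}{\lambda-\I}.
\]
The same computation gives $\spr{\Psi_\I}{h_j}=\ell(h_j)^*/(\lambda_j-\I)$. Inserting both formulas into \eqref{eqOmegal} and using $\ran E(\OR)=\D\oplus\K$, we obtain \eqref{eqTK}.

(4) Let $Q$ be the projection onto $\D$. By (1),
\begin{equation}\label{eqPars}
 d\spr{E(\lambda)Qf}{g}=\hat g(\lambda)^*\,d\Omega(\lambda)\,\hat f(\lambda),\quad f,g\in H_c .
\end{equation}
We have $\ker(S-\lambda)\cap\D\subseteq\cN(\lambda)$, so a matrix $C$ as in the statement exists. The mass of the left-hand side at $\lambda$ is $\hat g(\lambda)^*CC^*\hat f(\lambda)$. Both $CC^*$ and $\Omega(\{\lambda\})$ vanish on $\ker U_\lambda$, hence they are equal.

Finally, if the $U_\lambda$ are bases, then the $\hat f_i(\lambda)$ span $\C^p$ and \eqref{eqPars} determines $\Omega$.
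\end{proof}

\begin{corollary}\label{corMult}
The operator part of every self-adjoint restriction of $\Tmax$ has spectral multiplicity at most $n$ on the orthogonal complement of the compactly supported eigenfunctions. In particular, its continuous part has multiplicity at most $n$.
\end{corollary}

\begin{remark}\rm
If the deficiency indices of $T_0$ differ, there is no self-adjoint restriction of $\Tmax$. In setting (A), however, Lemma~\ref{lemFiber} and the construction of $\Omega$ use only that $S$ is a self-adjoint extension of $T_0$. So the Parseval identity \eqref{eqPars} also holds for self-adjoint extensions in a larger separable Hilbert space.
\end{remark}

\section{Sturm--Liouville relations}

Equation \eqref{eqSL} is the system $\tau_zu=0$ with
\[
 J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad q=\begin{pmatrix}\chi&0\\0&-\varsigma\end{pmatrix},\quad w=\begin{pmatrix}\varrho&0\\0&0\end{pmatrix},\quad u=\begin{pmatrix}y\\ \eta\end{pmatrix}.
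\]
It reads $dy=\eta\,d\varsigma$, $d\eta=y\,(d\chi-z\,d\varrho)$, and $H=L^2((a,b);\varrho)$. We call the self-adjoint restrictions of $\Tmax$ \emph{Sturm--Liouville relations}. Here
\begin{equation}\label{eqDet}
 \det B_\pm(x,z)=1-\tfrac14\,\varsigma(\{x\})\bigl(\chi(\{x\})-z\varrho(\{x\})\bigr).
\end{equation}
Thus each common point mass of $\varsigma$ and $\varrho$ is critical for exactly one real $z$. A point with $\varrho(\{x\})=0$ and $\varsigma(\{x\})\chi(\{x\})=4$ is critical for all $z$.

If $\varsigma$ shares no point mass with $\varrho$ or $\chi$, then the values of $y$ and $\eta$ at their jumps do not enter the equation. Balanced and left-continuous solutions then define the same relations, so our setting contains that of \cite{et}.

\begin{corollary}\label{corSL}
Let $\varrho\geq0$, $\varsigma$ and $\chi$ be arbitrary locally finite real measures, and let $S$ be a corresponding Sturm--Liouville relation.
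\begin{enumerate}
\item On the orthogonal complement of the compactly supported eigenfunctions, the operator part of $S$ is diagonalized by a transformation \eqref{eqTrans} with at most two solutions of \eqref{eqSL}, which do not depend on $S$.
\item Suppose the boundary conditions are separated. Then there are solutions $\phi_\lambda$ which are square integrable near $a$ and satisfy the boundary condition there, and a scalar measure $\mu$ on $\R\setminus\Sigma_a$, such that $f\mapsto\int\overline{\phi_\lambda}f\,d\varrho$ extends to a partial isometry onto $L^2(\R\setminus\Sigma_a;\mu)$. Its initial space is the orthogonal complement in $\ran E(\R\setminus\Sigma_a)$ of the eigenfunctions vanishing near $b$, and it diagonalizes $S$ there.
\item In both cases the solutions can be chosen meromorphic in the sense of Theorem~\ref{thmFund}, and the measure is given by Theorem~\ref{thmMain}. If $\varsigma$ shares no point mass with $\varrho$ or $\chi$, then no eigenfunctions have to be split off, and the solutions can be chosen holomorphic on $\C$ and on $\C\setminus\Sigma_a$, respectively.
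\end{enumerate}
\end{corollary}

Here the support of an eigenfunction means that of the solution $(y,\eta)$.

\begin{proof}
Apply Theorems~\ref{thmFund} and~\ref{thmMain} with $\kappa=2$ and $\kappa=1$; part (2) is empty if $\Sigma_a=\R$. Without common point masses there are no critical points, by \eqref{eqDet}. Then confined solutions vanish identically and Proposition~\ref{propHol} applies.
\end{proof}

Under the hypotheses of \cite{et}, the entire solutions used in Sections~10 and~11 of that paper are frames in settings (B) and (A). Theorem~\ref{thmMain} therefore contains both spectral transformations obtained there.

\section{Operators with prescribed spectrum}

We now show that the continuous part is subject to no restriction beyond Corollary~\ref{corMult}, and the point spectrum to none at all. The construction uses orthogonal rational functions, for which see \cite{bghn}; we prove the recurrence we need.

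\begin{theorem}\label{thmConv}
A self-adjoint operator $A$ in a separable Hilbert space is unitarily equivalent to the operator part of a Sturm--Liouville relation if and only if its continuous part has multiplicity at most two. The relation can then be chosen to be an operator, with $(a,b)=\R$ and all three measures supported on the integers.
\end{theorem}

\begin{proof}
Necessity is Corollary~\ref{corMult}. For sufficiency we may assume that $A$ is the orthogonal sum of $\diag(\lambda_k)$ and of multiplication by $t$ in $L^2(\mu_+)\oplus L^2(\mu_-)$. Here $(\lambda_k)$ is an empty, finite or infinite real sequence, the $\mu_\pm$ are finite measures without point masses, and $\mu_-=0$ if $\mu_+=0$.

\emph{Step 1: building blocks.} A point has type $(r,s,c)$ if $\varrho$, $\varsigma$, $\chi$ have these masses there. Solutions are constant between the integers. At a point of this type they satisfy
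\[
 y_+-y_-=s\eta,\qquad \eta_+-\eta_-=(c-zr)y,
\]
where $y$ and $\eta$ are the means of the one-sided limits $y_\pm$ and $\eta_\pm$. For type $(0,2,2)$ this is equivalent to
\begin{equation}\label{eqWall}
 y_-=-\eta_-,\qquad y_+=\eta_+ .
\end{equation}
The types $(0,s,0)$ and $(0,0,c)$ act as elementary shears. Hence every constant matrix in $SL_2(\R)$ is the transfer matrix of finitely many consecutive points without $\varrho$-mass.

We define two kinds of blocks, each containing one point mass of $\varrho$. We write $(p_-,v_-)$ and $(p_+,v_+)$ for the solution before and after the block, and $y$ for its first component at this point mass. A block of kind $\infty$ consists of the matrix $(p,v)\mapsto(v,-p)$, a point of type $(1,0,0)$, and the inverse matrix. It imposes
\begin{equation}\label{eqBlock1}
 v_+=v_-=y,\qquad p_+=p_-+zy .
\end{equation}
A block of kind $\alpha\in\R$ consists of the matrix $(p,v)\mapsto(p,v-p)$, a point of type $(8,2,2+8\alpha)$, and the matrix $(y,\eta)\mapsto(-y,y-\eta)$. The equations at that point are $y_+-\eta_+=y_-+\eta_-=4(z-\alpha)y$, so the block imposes
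\begin{equation}\label{eqBlock2}
 v_+=v_-=4(z-\alpha)y,\qquad p_+=p_--2y .
\end{equation}

\emph{Step 2: pure point spectrum.} If $\mu_+=0$, put points of type $(0,2,2)$ at $0,2,4,\dots$ and a point of type $(1,0,\lambda_k-2)$ at $2k-1$ for each index $k\geq1$. By \eqref{eqWall}, the balanced function which is $(1,1)$ on $(2k-2,2k-1)$, $(1,-1)$ on $(2k-1,2k)$ and zero outside $[2k-2,2k]$ is a solution for $z=\lambda_k$. These solutions form an orthonormal basis of $H$, so the closure of $T_0$ is $\diag(\lambda_k)$. From now on let $\mu=\mu_+\neq0$.

\emph{Step 3: rational functions.} Let $(\gamma_i)$ enumerate the functions $e^{|t|}$ and $|t-\lambda_k|^{-l}$, $l\ge1$, which are finite $\mu$-almost everywhere. Take sets $\Delta_j$ from Lemma~\ref{lemSets} and multiply $\mu$ by $\sum_jc_j1_{\Delta_j}$, where $c_j>0$ and $c_j(1+\max_{i\le j}\sup_{\Delta_j}\gamma_i)\le2^{-j}$. This gives an equivalent measure for which all $\gamma_i$ are integrable. We normalize it to mass one and call it $\mu$ again. Now all rational functions with poles among the $\lambda_k$ lie in $L^2(\mu)$. The polynomials are dense, because $\mu$ has an exponential moment.

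Choose a sequence $\alpha_1=\infty,\alpha_2,\dots$ which consists of infinitely many terms $\infty$ and of one term $\lambda_k$ for each index $k$. Let $\omega_j$ be the product of the factors $t-\alpha_i$ with $i\le j$ and $\alpha_i\ne\infty$. Let $\cP_j$ denote the polynomials of degree at most $j$, with $\cP_{-1}=\{0\}$. The spaces $\cR_j=\cP_{j-1}/\omega_j$ increase, have dimension $j$, and their union contains all polynomials. So real unit vectors $e_j\in\cR_j\ominus\cR_{j-1}$, with $e_1=1$, form an orthonormal basis of $L^2(\mu)$. Put
\[
 (g_j,v_j)=\begin{cases}(te_j,\,e_j),&\text{if }\alpha_j=\infty,\\ (-e_j,\,(t-\alpha_j)e_j),&\text{if }\alpha_j\ne\infty.\end{cases}
\]
With the notation $(g\wedge v)(t,t')=g(t)v(t')-v(t)g(t')$ we have
\[
 K_j(t,t'):=(t-t')\sum_{i\le j}e_i(t)e_i(t')=\sum_{i\le j}(g_i\wedge v_i)(t,t').
\]
Let $\pi_i$ be the orthonormal polynomials of $\omega_j^{-2}\mu$. By the Christoffel--Darboux formula, $K_j$ is a non-zero real multiple of $(\pi_j/\omega_j)\wedge(\pi_{j-1}/\omega_j)$. The function $v_{j+1}$ lies in $\cP_j/\omega_j$, and it is orthogonal to $\cP_{j-2}/\omega_j$ because $e_{j+1}\perp\cR_j$. So it is a non-zero real combination of $\pi_j/\omega_j$ and $\pi_{j-1}/\omega_j$. Hence $K_j=p_{j+1}\wedge v_{j+1}$ for another such combination $p_{j+1}$. With $p_1=0$ we get
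\[
 (p_j+g_j)\wedge v_j=K_j=p_{j+1}\wedge v_{j+1}\neq0,\quad j\geq1 .
\]
Two pairs with the same non-zero exterior product differ by a matrix of determinant one. Thus a constant matrix $C_j\in SL_2(\R)$ maps $(p_j+g_j,v_j)$ to $(p_{j+1},v_{j+1})$.

\emph{Step 4: the coefficients.} Put a point of type $(0,2,2)$ at the origin. On the positive integers place first a constant matrix which maps $(1,1)$ to $(p_1,v_1)=(0,1)$. Then, for $j=1,2,\dots$, place one block of kind $\infty$ if $\alpha_j=\infty$ and two blocks of kind $\alpha_j$ otherwise, followed in both cases by $C_j$. For a single block, with point mass at $x$, put $\varepsilon_j=1_{\{x\}}$. For a double block belonging to $\lambda_k$, with point masses at $x$ and $x'$, put
\[
 \varepsilon_j=\tfrac14(1_{\{x\}}+1_{\{x'\}}),\qquad h_k=\tfrac14(1_{\{x\}}-1_{\{x'\}}).
\]
These functions form an orthonormal basis of $L^2((0,\infty);\varrho)$. By \eqref{eqBlock2}, $h_k$ is represented by a solution for $z=\lambda_k$ which vanishes outside its double block.

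For real $t\notin\{\lambda_k\}$, let $\phi_t^+$ be the solution for $z=t$ which vanishes on $(-\infty,0)$ and has $\phi_t^+(0+)=(1,1)$, as \eqref{eqWall} permits. By \eqref{eqBlock1}, \eqref{eqBlock2} and induction, it enters the $j$-th single or double block as $(p_j,v_j)(t)$ and leaves it as $(p_j+g_j,v_j)(t)$. Its first component is $e_j(t)$ at the point mass of a single block, and $e_j(t)/4$ at both point masses of a double block. Therefore
\begin{equation}\label{eqPhi}
 \spr{\varepsilon_j}{\phi_t^+}=e_j(t),\qquad \spr{h_k}{\phi_t^+}=0 .
\end{equation}
If $\mu_-=0$, we put no mass on $(-\infty,0)$. Otherwise we repeat the construction for $\mu_-$ with all $\alpha_j=\infty$ and reflect it at the origin. The substitution $(y,\eta)(x)\mapsto(y,-\eta)(-x)$ then gives solutions $\phi_t^-$ which vanish on $(0,\infty)$ and satisfy the analogue of \eqref{eqPhi}.

By \eqref{eqPhi}, the map
\[
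 f\mapsto\bigl((\spr{f}{h_k})_k,\ \spr{f}{\phi_t^+},\ \spr{f}{\phi_t^-}\bigr)
\]
extends to a unitary operator $\mathcal U$ from $H$ onto the space of $A$. The Lagrange identity gives $\mathcal Uf=A\,\mathcal Uu$ for $(u,f)\in T_0$. So $S=\mathcal U^{-1}A\,\mathcal U$ is a self-adjoint extension of $T_0$, and $S\subseteq T_0^*=\Tmax$ by Lemma~\ref{lemAdj}.
\end{proof}

In particular, every rational number can be an eigenvalue of infinite multiplicity. Hence the space $\K$ in Theorem~\ref{thmMain} cannot be absorbed into a transformation with finitely many solutions. The singular continuous spectrum can have multiplicity two, which is impossible under the hypotheses of \cite{et}. Finally, the poles in Theorem~\ref{thmFund} cannot be removed by any other choice of solutions.

\begin{corollary}\label{corDense}
There is a Sturm--Liouville operator, with coefficients vanishing near the left endpoint and with absolutely continuous spectrum $\R$, which has the following property. If $u_\lambda$ solves $\tau_\lambda u_\lambda=0$ for $\lambda$ in an open interval, and $\spr{u_\lambda}{f}$ is continuous in $\lambda$ for all compactly supported $f\in H$, then all $u_\lambda$ are null solutions. In particular, in setting {\rm(A)} the set $\Lambda\cap\R$ is dense in $\R$ for every choice of $\ell$.
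\end{corollary}

\begin{proof}
In the construction above take $\mu_+$ equivalent to Lebesgue measure, $\mu_-=0$, and $(\lambda_k)$ dense in $\R$. For $\lambda\notin\{\lambda_k\}$ there are no critical points in $(0,\infty)$, by \eqref{eqDet}. In view of \eqref{eqWall}, $u_\lambda$ is then a multiple of $\phi_\lambda^+$ on $(0,\infty)$, and \eqref{eqPhi} gives
\[
 \spr{u_\lambda}{\varepsilon_j}=e_j(\lambda)\spr{u_\lambda}{\varepsilon_1},\qquad \spr{u_\lambda}{h_k}=0 .
\]
If $\alpha_j\ne\infty$, then $e_j$ has a pole at $\alpha_j$, since otherwise it would lie in $\cR_{j-1}$. So the continuous function $\spr{u_\lambda}{\varepsilon_1}$ vanishes at every $\lambda_k$ in the interval, and hence identically. Thus all coefficients of $u_\lambda$ vanish for $\lambda\notin\{\lambda_k\}$, and by continuity for all $\lambda$. Here $m=1$, so if $\Lambda$ missed an interval, $U_\lambda$ would be a non-zero continuous family on it.
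\end{proof}

\appendix

\section{Auxiliary results}\label{app}

The first lemma is the standard Mittag-Leffler argument for inverse limits.

\begin{lemma}\label{lemML}
Let $X_1\leftarrow X_2\leftarrow\cdots$ be affine maps between non-empty finite-dimensional affine spaces, and let $X$ be the set of compatible sequences. For each $k$, the image of $X$ in $X_k$ equals the image of $X_l$ for all large $l$. In particular, $X$ is not empty.
\end{lemma}

\begin{proof}
The images of the $X_l$ in $X_k$ are decreasing non-empty affine spaces, so they are eventually equal to some $X_k'$. The maps $X_{k+1}'\to X_k'$ are onto, so every point of $X_k'$ belongs to a compatible sequence.
\end{proof}

We use the theorem that every holomorphic vector bundle over a non-compact Riemann surface is holomorphically trivial \cite[Theorem~30.4]{for}.

\begin{lemma}\label{lemBundle}
Let $T$ be a closed symmetric relation in a Hilbert space $\mathcal H$. Let $\cO\supseteq\C\setminus\R$ be open and connected, and suppose that $T-z$ is Fredholm for $z\in\cO$. Then the dimension of
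\[
 N(z)=\bigl(\ran(T-\bar z)\oplus\ker(T-\bar z)\bigr)^\perp
\]
equals both deficiency indices of $T$, and $N(z)$ has a basis which is holomorphic on $\cO$.
\end{lemma}

\begin{proof}
The sum is orthogonal since $T$ is symmetric. Let $X(z)\colon T\to\mathcal H$ be the map $(u,f)\mapsto f-zu$. Then $-\dim N(z)$ is the index of $X(\bar z)$, which is constant on $\cO$. This proves the first claim.

Fix $z_0\in\cO$ and put $T'=T\ominus\ker X(\bar z_0)$ and $K=\ker(T-\bar z_0)$. Let $L(z)$ be the adjoint of the operator $T'\oplus K\to\mathcal H$, $(t,h)\mapsto X(\bar z)t+h$. For $z=z_0$ this operator is injective with closed range, so $L(z_0)$ has a bounded right inverse $G$. Since $L$ is holomorphic, $1-G(L(z)G)^{-1}L(z)$ is a holomorphic projection onto $\ker L(z)$ for $z$ near $z_0$. Its rank is $\dim N(z_0)$. For $z\neq z_0$ we have $K\subseteq\ran(T-\bar z)$, so $N(z)\subseteq\ker L(z)$, and equality holds by dimension. Thus the spaces $N(z)$ form a holomorphic vector bundle over $\cO$, which is trivial.
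\end{proof}

\begin{lemma}\label{lemSets}
Let $\sigma$ be a finite measure and $(\gamma_i)_{i\geq1}$ a sequence of non-negative Borel functions which are finite almost everywhere. Then there are increasing Borel sets $\Delta_j$, whose union has full measure, such that every $\gamma_i$ is bounded on every $\Delta_j$.
\end{lemma}

\begin{proof}
Choose numbers $c_{ij}$, increasing in $j$, with $\sigma(\{\gamma_i>c_{ij}\})<2^{-i-j}$, and put $\Delta_j=\bigcap_i\{\gamma_i\le c_{ij}\}$.
\end{proof}

\end{document}
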